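\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\lcm}{\mathrm{lcm}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{On the metric mixed Littlewood problem for arbitrary pseudo-absolute values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\DDD=(d_k)$ be an increasing sequence of integers in which
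every term divides the next, and let $|\cdot|_\DDD$ be the
associated pseudo-absolute value. Chow and Jones conjectured that,
for non-increasing $\psi$ and almost every $\alpha$, the inequality
$|n-n_0|_\DDD\cdot\|n\alpha-\gamma\|<\psi(n)$ has infinitely many
solutions whenever $\sum\psi(n)\max\{k:d_k\le n\}$ diverges. We
prove this conjecture. In particular the theorem of Harrap and
Haynes holds without any condition on~$\DDD$. We then obtain a sharp
criterion for products of several pseudo-absolute values which share
only finitely many primes, and we show that it can fail for two
pseudo-absolute values which share infinitely many. The proofs are
elementary and use no theorem of Duffin--Schaeffer type.
\end{abstract}

\section{Introduction}

A {\it pseudo-absolute value sequence} is a sequence of integers
$\DDD=(d_k)_{k\ge0}$ such that $1=d_0<d_1<\ldots$ and $d_k\mid
d_{k+1}$ for all $k$. For such a sequence we put
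$$
|n|_\DDD:=\inf\{d_k^{-1}\;:\;d_k\mid n\},\qquad
M_\DDD(n):=\max\{k\;:\;d_k\le n\}.
$$
The mixed Littlewood problem of de~Mathan and Teuli\'e~\cite{MT}
concerns the small values of $n\cdot|n|_\DDD\cdot\|n\alpha\|$, where
$\|\cdot\|$ is the distance to the nearest integer. Its metric
version asks how small these values are for Lebesgue almost
every~$\alpha$. In 2026 Chow and Jones~\cite[Conjecture 3.2]{CJ}
formulated the expected answer, which they called the mixed
inhomogeneous Gallagher conjecture. Throughout the paper
$\psi:\NN\to[0,\infty)$ is a non-increasing function.

\begin{conjecture}[MIG]
Let $\DDD$ be a pseudo-absolute value sequence, $n_0\in\ZZ$ and
$\gamma\in\RR$. If
\begin{equation}\label{eq_div}
\sum_{n=1}^\infty\psi(n)M_\DDD(n)=\infty
\end{equation}
then for almost every $\alpha$ there are infinitely many $n\in\NN$
with
\begin{equation}\label{eq_main}
|n-n_0|_\DDD\cdot\|n\alpha-\gamma\|<\psi(n).
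\end{equation}
\end{conjecture}

The name refers to Gallagher's theorem~\cite{Gal}, which plays the
same role for the classical Littlewood conjecture. Bugeaud, Haynes
and Velani~\cite{BHV} settled the case $d_k=p^k$, $n_0=\gamma=0$.
They also treated products of several $p$-adic absolute values.
Harrap and Haynes~\cite{HH} reached more general sequences by
imposing a condition on the Euler function $\varphi$.

\begin{ntheorem}[HH]
MIG is true if $n_0=\gamma=0$ and
\begin{equation}\label{eq_tot}
\inf_{K\in\NN}\ \frac1K\sum_{k=1}^K\frac{\varphi(d_k)}{d_k}>0.
\end{equation}
\end{ntheorem}

They pointed out that a generalization to several sequences depends
on how the sequences overlap. Liu~\cite{Liu} later proved results
for several sequences under additional hypotheses, in the
homogeneous case and for reduced fractions.

The inhomogeneous case was taken up in~\cite{CJ}, where the next two
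results are proved.

\begin{ntheorem}[CJ1]
MIG is true for every $\gamma$ if $n_0=0$ and $\DDD$
satisfies~\eqref{eq_tot}.
\end{ntheorem}

\begin{ntheorem}[CJ2]
Let $p_1,\ldots,p_s$ be distinct primes, $n_1,\ldots,n_s\in\ZZ$ and
$\gamma\in\RR$. If $\sum\psi(n)(\log n)^s=\infty$ then for almost
every $\alpha$ there are infinitely many $n\in\NN$ with
$$
|n-n_1|_{p_1}\cdots|n-n_s|_{p_s}\cdot\|n\alpha-\gamma\|<\psi(n).
$$
\end{ntheorem}

Both are deduced from a recent theorem of OpenAI, quoted
in~\cite[Section~1.2]{CJ}, which is an inhomogeneous counterpart of
the theorem of Koukoulopoulos and Maynard~\cite{KM}. It says that
$\|n\alpha-\gamma\|<\Phi(n)$ has infinitely many solutions for
almost every $\alpha$ as soon as $\sum\Phi(n)\varphi(n)/n=\infty$.

This hypothesis does not follow from~\eqref{eq_div}. For example,
take $d_k=(k+1)!$ and $\psi(n)=n^{-1}\log^{-2}(n+1)$. Then
$M_\DDD(n)\asymp\log n/\log\log n$, so~\eqref{eq_div} holds. On the
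other hand
$$
\sum_{n\le N}\frac{\varphi(n)}{n\,|n|_\DDD}\le N\sum_{k\le
M_\DDD(N)}\frac{\varphi(d_k)}{d_k}\ll\frac{N\log N}{(\log\log N)^2},
$$
so the series $\sum\Phi(n)\varphi(n)/n$ converges for
$\Phi(n)=\psi(n)/|n|_\DDD$.

In this paper we prove MIG in full, and we show how the overlap
affects the problem for several sequences. The results are stated in
the next section. All the positive ones follow from a single theorem
about denominators in arithmetic progressions. It is introduced in
Section~\ref{sec_core} and proved in Section~\ref{sec_proof}.
Sections~\ref{sec_one} and~\ref{sec_several} contain its
applications, and Section~\ref{sec_counter} contains the
counterexample for two sequences.

\section{Shifted pseudo-absolute values. Sets $\WWW(\Phi,\gamma)$}

For $\Phi:\NN\to[0,\infty)$ and $\gamma\in\RR$ define
$$
\WWW(\Phi,\gamma):=\{\alpha\in[0,1)\;:\;\|n\alpha-\gamma\|<\Phi(n)\mbox{
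for infinitely many }n\in\NN\}.
$$
By the Borel--Cantelli lemma this set is null if $\sum\Phi(n)$
converges. So the content of each criterion below is its divergence
part.

It is convenient to let the shift $n_0$ be a profinite integer
$\kappa\in\hZ$, that is, a compatible choice of a residue modulo
every $q\in\NN$. The quantities $\gcd(\kappa,q)$ and
$|n-\kappa|_\DDD$ then have their obvious meaning. The second one
vanishes for at most one $n\in\NN$, and we always discard this value
of $n$.

\begin{theorem}\label{th_one}
Let $\DDD$ be any pseudo-absolute value sequence, $\kappa\in\hZ$ and
$\gamma\in\RR$. Put $\Phi(n)=\psi(n)/|n-\kappa|_\DDD$. Then
$\WWW(\Phi,\gamma)$ has measure zero if $\sum\Phi(n)$ converges and
measure one if it diverges.
\end{theorem}

For an integer shift this series converges together with the one
in~\eqref{eq_div}, which gives the following

\begin{corollary}
MIG is true. Conversely, if the series in~\eqref{eq_div} converges
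then for almost every $\alpha$ the inequality~\eqref{eq_main} has
finitely many solutions.
\end{corollary}

Both statements are proved in Section~\ref{sec_one}.

Now consider pseudo-absolute value sequences $\DDD_1,\ldots,\DDD_s$.
We call a prime {\it shared} if it divides a term of $\DDD_i$ and a
term of $\DDD_j$ for some $i\ne j$.

\begin{theorem}\label{th_several}
Assume that $\DDD_1,\ldots,\DDD_s$ have finitely many shared primes.
Let $\gamma\in\RR$ and put
$$
\Phi(n)=\frac{\psi(n)}{|n|_{\DDD_1}\cdots|n|_{\DDD_s}}.
$$
Then $\WWW(\Phi,\gamma)$ has measure zero if $\sum\Phi(n)$ converges
and measure one if it diverges.
\end{theorem}

The assumption on shared primes can not be dropped, even for two
sequences and $\gamma=0$.

\begin{theorem}\label{th_counter}
There exist pseudo-absolute value sequences $\DDD_1,\DDD_2$ and a
positive non-increasing function $\psi$ such that, for
$\Phi(n)=\psi(n)/(|n|_{\DDD_1}|n|_{\DDD_2})$, the series
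$\sum\Phi(n)$ diverges and $\WWW(\Phi,0)$ has measure zero.
\end{theorem}

Finally, under a regularity condition every sequence may carry its
own shift.

\begin{theorem}\label{th_shifts}
Assume that $\DDD_1,\ldots,\DDD_s$ have no shared primes and that
$M_{\DDD_i}(n^2)\ll M_{\DDD_i}(n)$ for each $i$ and all large $n$.
Let $\kappa_1,\ldots,\kappa_s\in\hZ$ and $\gamma\in\RR$. If
$$
\sum_{n=1}^\infty\psi(n)M_{\DDD_1}(n)\cdots M_{\DDD_s}(n)=\infty
$$
then for almost every $\alpha$ there are infinitely many $n\in\NN$
with
$$
|n-\kappa_1|_{\DDD_1}\cdots|n-\kappa_s|_{\DDD_s}\cdot\|n\alpha-\gamma\|<\psi(n).
$$
\end{theorem}

For $\DDD_i=(p_i^k)_{k\ge0}$ this extends Theorem~CJ2 from integer
shifts to all $p$-adic ones, and the proof does not depend on the
theorem of OpenAI. Our method leaves the following question open.

\begin{problem}
Does Theorem~\ref{th_several} remain true if each $|n|_{\DDD_i}$ is
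replaced by $|n-\kappa_i|_{\DDD_i}$?
\end{problem}

\section{Core result}\label{sec_core}

We measure the multiplicative distance between $q,q^*\in\NN$ by
$$
r(q,q^*):=\frac{\lcm(q,q^*)}{\gcd(q,q^*)},
$$
and we call a set $\QQQ\subset\NN$ {\it thin} if
$$
\sup_{q\in\QQQ}\ \sum_{q^*\in\QQQ}r(q,q^*)^{-1/8}<\infty.
$$
Subsets of thin sets are thin. By a {\it chain} we mean a subset of
$\NN$ which is totally ordered by divisibility.

\begin{lemma}\label{lem_thin}
The following sets are thin:
\begin{itemize}
\item the set of products $c_1\cdots c_m$ with $c_i\in C_i$, where
$C_1,\ldots,C_m$ are chains and elements of different chains are
coprime;
\item every set $\{q_1,q_2,\ldots\}$ with $q_{j+1}\ge2q_j$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the elements of each chain in increasing order. If $q$ and
$q^*$ are formed from the elements with numbers $k_i$ and $k_i^*$
then $r(q,q^*)\ge\prod_i2^{|k_i-k_i^*|}$. In the second case
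$r(q_i,q_j)\ge\max\{q_i/q_j,q_j/q_i\}\ge2^{|i-j|}$. It remains to
sum geometric series.
\end{proof}

Fix $\kappa\in\hZ$. A {\it block} is a pair $I=(q,H)$ where
$q\in\NN$ and $H\in\{1,2,4,8,\ldots\}$. We call $q$ its modulus. We
write $n\in I$ if
$$
qH\le n<2qH\quad\mbox{and}\quad n\equiv\kappa\pmod q.
$$
So a block contains exactly $H$ integers, and every integer belongs
to finitely many blocks.

\begin{theorem}\label{th_core}
Let $\gamma\in\RR$, let $\QQQ$ be a thin set and let $\BBB$ be a set
of blocks with moduli in $\QQQ$. Assume that at least one of the
following conditions holds:
\begin{itemize}
\item[\rm(a)] $\QQQ$ is a chain;
\item[\rm(b)] $\kappa=0$;
\item[\rm(c)] $H\ge q^{20}$ for all $(q,H)\in\BBB$.
\end{itemize}
Let $\Psi:\BBB\to[0,\infty)$ be non-increasing in $H$ for every
fixed $q$, and let
$$
\sum_{(q,H)\in\BBB}H\cdot\Psi(q,H)=\infty.
$$
Then for almost every $\alpha$ there are infinitely many blocks
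$I\in\BBB$ which contain an integer $n$ with
$\|n\alpha-\gamma\|<\Psi(I)$.
\end{theorem}

Note that no relation is required between the values of $\Psi$ at
different moduli. Note also that in cases (a) and (b) the number $H$
may be arbitrarily small compared to $q$.

\section{Proof of Theorem~\ref{th_core}}\label{sec_proof}

We attach to each block a function which counts the fractions
$(b+\gamma)/n$ near $\alpha$, and we estimate the second moment of
the sum of these functions. Some fractions have to be discarded
first. We reduce them with respect to a rational approximation to
$\gamma$. This idea goes back to Schmidt~\cite{Sch} and was
developed by Chow and Technau~\cite{CT}. Here the reduction ignores
the divisor $\gcd(\kappa,q)$, which is common to the whole block, so
no factor $\varphi(q)/q$ is lost. The overlaps that survive turn out
to decay as a power of $r(q,q^*)$.

Remove the blocks with $\Psi=0$ and replace $\Psi$ by $\Psi/2$. It
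is then enough to prove the theorem with the inequality
$\|n\alpha-\gamma\|<2\Psi(I)$. Below $\tau$ is the divisor function,
and all implied constants are absolute unless we say otherwise.

Given a block $I=(q,H)\in\BBB$ we write
$$
\Psi=\Psi(I),\quad N=qH,\quad \rho=\Psi/N,\quad\epsilon=H\Psi,\quad
c=\gcd(\kappa,q).
$$
For $n\in I$ we have $\gcd(n,q)=c$, so $n/c$ is an integer coprime
to $q/c$. Equip $\RR^2$ with the norm
$$
\nu_I(h,k):=\max\{|h|,\ \Psi^{-1}|k+\gamma h|\}
$$
and fix a shortest non-zero vector $(B,-A)$ of $\ZZ^2$ in this norm.
Then $\gcd(A,B)=1$. For $n\in I$ we call $b\in\ZZ$ {\it admissible}
if no prime $p\le H$ divides both $bB+A$ and $n/c$. This depends
only on $b$ modulo $n$. Define the $1$-periodic function
$$
f_I(\alpha):=\#\left\{(n,b)\;:\;n\in I,\ b\mbox{ is admissible for
}n,\ \left|\alpha-\frac{b+\gamma}{n}\right|<\rho\right\}.
$$
If $f_I(\alpha)>0$ then $\|n\alpha-\gamma\|<2\Psi$ for some $n\in
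I$.

\begin{lemma}\label{lem_mean}
We have $\epsilon/4\le\int_0^1f_I\le4\epsilon$. For every integer
$\xi\ne0$ the Fourier coefficient of $f_I$ satisfies $|\widehat
f_I(\xi)|\le2\xi^2\epsilon/N$.
\end{lemma}

\begin{proof}
Let $P_n$ be the product of the primes $p\le H$ which divide $n/c$
and do not divide $B$. Admissibility excludes exactly one class of
$b$ modulo each $p\mid P_n$, and nothing else. Hence
$$
\int_0^1f_I=2\rho\sum_{n\in I}n\prod_{p\mid
P_n}\left(1-\frac1p\right),
$$
and the upper bound follows. The numbers $n/c$ are $H$ consecutive
terms of an arithmetic progression and are coprime to its
difference. So a prime $p\le H$ divides at most $2H/p$ of them.
Since $\log(1-1/p)\ge-2/p$, the mean over $n\in I$ of the logarithm
of the product is at least $-\sum_p4p^{-2}>-2$. Jensen's inequality
gives $\int_0^1 f_I\ge2\rho NH\exp(-2)\ge\epsilon/4$.

Let $t\mid P_n$. The sum of $\exp(-2\pi i\xi b/n)$ over the residues
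$b$ modulo $n$ in one class modulo $t$ vanishes unless $n/t$ divides
$\xi$. In that case its absolute value is $n/t$. By
inclusion-exclusion the sum over admissible residues is bounded by
the sum of the divisors of $|\xi|$, which is at most $\xi^2$.
Therefore $|\widehat f_I(\xi)|\le2\rho H\xi^2$.
\end{proof}

\begin{lemma}\label{lem_lattice}
For every $R>0$ there are at most $12R^2\Psi$ vectors
$(h,k)\in\ZZ^2$ with $\nu_I(h,k)\le R$ which are not multiples of
$(B,-A)$.
\end{lemma}

\begin{proof}
Suppose that there is one. Then the ball $\nu_I\le R$ also contains
$\pm(B,-A)$, so the convex hull of its integer points has area
$S\ge2$. By Pick's formula the ball contains at most $2S+2\le3S$
integer points. Finally $S$ does not exceed the area $4R^2\Psi$ of
the ball.
\end{proof}

We mark the parameters of a second block $I^*$ with a star. Put
$\langle z\rangle:=\max\{z,z^{-1}\}$ and
$$
Z(I,I^*):=r(q,q^*)\cdot\langle\rho/\rho^*\rangle\cdot\langle\epsilon/\epsilon^*\rangle.
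$$

\begin{proposition}\label{prop_overlap}
For all $I,I^*\in\BBB$, equal or not,
$$
\int_0^1f_If_{I^*}\ll\epsilon\epsilon^*+(\epsilon+\epsilon^*)\,Z(I,I^*)^{-1/8}.
$$
\end{proposition}

\begin{proof}
By symmetry we may assume that $\rho\ge\rho^*$. Write $Z=Z(I,I^*)$
and
$$
d=\gcd(q,q^*),\quad q=de,\quad q^*=de^*,\quad r=ee^*,\quad
\delta=\gcd(\kappa,d),\quad\ell=d/\delta,\quad T=2\ell Z.
$$
Then $\gcd(e,e^*)=1$ and $r=r(q,q^*)\le Z$. All elements of both
blocks are divisible by $\delta$. We write them as $n=\delta x\in I$
and $n^*=\delta y\in I^*$, and we put
$$
X=N/\delta=\ell eH,\qquad Y=N^*/\delta=\ell e^*H^*.
$$
So $x$ runs through one class modulo $\ell e$ in $[X,2X)$, and $y$
runs through one class modulo $\ell e^*$ in $[Y,2Y)$. Since $n\equiv
n^*\equiv\kappa\pmod d$, we have
\begin{equation}\label{eq_cong}
x\equiv y\pmod\ell\quad\mbox{and}\quad\gcd(xy,\ell)=1.
\end{equation}
The identity $N^2=q\epsilon/\rho$ shows that
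\begin{equation}\label{eq_xy}
\langle X/Y\rangle\le Z^{1/2}.
\end{equation}
The identity $\epsilon=qH^2\rho$ gives
$\sqrt{\epsilon\epsilon^*}=\delta\ell HH^*\sqrt{r\rho\rho^*}$, and
hence
\begin{equation}\label{eq_norm}
\rho^*\delta\cdot\ell
HH^*=\max\{\epsilon,\epsilon^*\}\,Z^{-1/2}.
\end{equation}

For a pair $(x,y)$ let $g=\gcd(x,y)$, $x=gu$ and $y=gv$. Then
$$
\frac{b+\gamma}{n}-\frac{b^*+\gamma}{n^*}=\frac{k+\gamma
h}{nv}\quad\mbox{where}\quad h=v-u,\quad k=bv-b^*u.
$$
If the intervals of radii $\rho$ and $\rho^*$ around these two
fractions intersect then
\begin{equation}\label{eq_link}
|k+\gamma h|<2\rho nv\le8\Psi Y/g.
\end{equation}
At most $16\Psi Y/g+1$ integers $k$ satisfy this inequality. Each of
them comes from exactly $\delta g$ pairs $(b,b^*)$ with $0\le b<n$
and $b^*\in\ZZ$, and each intersection has length at most $2\rho^*$.
We call $(x,y)$ {\it linked} if~\eqref{eq_link} holds for some
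admissible $b$ and $b^*$. Only linked pairs contribute to the
integral, so
\begin{equation}\label{eq_reduce}
\int_0^1f_If_{I^*}\le32\rho^*\delta\,\Psi
YHH^*+2\rho^*\delta\,\Sigma=32\epsilon\epsilon^*+2\rho^*\delta\,\Sigma,
\end{equation}
where $\Sigma$ is the sum of $g$ over all linked pairs.

For each linked pair fix one choice of admissible $b,b^*$
satisfying~\eqref{eq_link}, and with it the vector $(h,k)$. We split
$\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$ according to the following three
cases.

\medskip\noindent{\it Case 1: $g>T^2$ and $(h,k)$ is not a multiple of
$(B,-A)$.} By~\eqref{eq_link} we have
$\nu_I(h,k)\le8\max\{X,Y\}/g$. For a given $g$,
Lemma~\ref{lem_lattice} leaves $O(\Psi\max\{X,Y\}^2g^{-2})$ values
of $h$. When $g$ and $h$ are given, the pair $(x,y)$ is determined
by either of $u$ and $v$, so there are at most $2\min\{X,Y\}/g$ such
pairs. Together with~\eqref{eq_xy} this gives
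$$
\Sigma_1\ll\Psi XY\max\{X,Y\}\sum_{g>T^2}g^{-2}\ll\Psi
XY^2Z^{1/2}T^{-2}.
$$
Since $\rho^*\delta Y=\Psi^*$ and $XY=\ell^2rHH^*$, we get
\begin{equation}\label{eq_s1}
\rho^*\delta\,\Sigma_1\ll\epsilon\epsilon^*\,\ell^2rZ^{1/2}T^{-2}\le\epsilon\epsilon^*.
\end{equation}

\medskip\noindent{\it Case 2: $g>T^2$ and $(h,k)$ is a multiple of
$(B,-A)$, possibly zero.} Then
$$
(bB+A)v-(b^*B+A)u=Bk+Ah=0,
$$
so $u$ divides $bB+A$. We also have $u<2X/T^2\le H$. As $b$ is
admissible, it follows that $u$ is coprime to $n/c$. But $u$ divides
$x=(c/\delta)(n/c)$, and $c/\delta$ divides $e$. Therefore $u\mid
e$. Moreover $v=uy/x\le2uY/X$.

Fix $u$ and $v$. By~\eqref{eq_cong} they are coprime to $\ell$. The
classes of $gu$ modulo $\ell e$ and of $gv$ modulo $\ell e^*$ are
prescribed. So two possible values of $g$ differ by $\ell j$, where
$e\mid uj$ and $e^*\mid vj$. In other words $g$ lies in one class
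modulo
$$
m=\frac{\ell r}{u\gcd(v,e^*)}.
$$
Since $m\le T<g\le2X/u$, there are at most $4X/(um)$ values of $g$.
Their sum is at most $8X^2\gcd(v,e^*)/(u\ell r)$. We use
$\sum_{v\le V}\gcd(v,e^*)\le V\tau(e^*)$ and then sum over $u\mid e$
to get
\begin{equation}\label{eq_s2}
\Sigma_2\le16\,\tau(e)\tau(e^*)\frac{XY}{\ell r}=16\,\tau(r)\,\ell
HH^*\ll\ell HH^*Z^{1/4}.
\end{equation}

\medskip\noindent{\it Case 3: $g\le T^2$.} Here we count all pairs
$(x,y)$, linked or not. We will show that
\begin{equation}\label{eq_s3}
\Sigma_3\ll\ell HH^*Z^{3/8}.
\end{equation}

Suppose first that $\min\{H,H^*\}\ge T^2$ or that $\kappa=0$. Then
at most $2H\gcd(g,e)/g$ values of $x$ are divisible by $g$. In the
first situation this holds because $g\le H$ and $g$ is coprime to
$\ell$. In the second it holds because $\ell=1$ and $x/e$ is a
positive integer below $2H$. The same applies to $y$. Hence
$$
\Sigma_3\le4HH^*\sum_{g\le T^2}\frac{\gcd(g,r)}{g}\ll
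HH^*\tau(r)\log T\ll\ell HH^*Z^{1/4}.
$$

Now suppose that $\min\{H,H^*\}<T^2$ and that (a) or (c) holds.
By~\eqref{eq_xy} all $x$ and $y$ are at most $T^4$, so each of them
has $O(T^{1/6})$ divisors. The rest of the argument does not use the
assumption $\rho\ge\rho^*$, so we may assume that $e\le e^*$.

The pairs with $x=y$ contribute at most $2XH^*=2e\ell HH^*$. If
$x\ne y$ then $\ell g$ divides $x-y$ by~\eqref{eq_cong}.
By~\eqref{eq_xy} and the trivial bound $g<2X$ this implies
$$
g\le2eH\min\{\ell,Z^{1/2}\}.
$$
For a fixed $y$ and a fixed divisor $g$ of $y$, the number $x$ lies
in one class modulo $\ell g$. So it takes at most $eH/g+1$ values.
Therefore
$$
\Sigma_3\ll e\ell HH^*+T^{1/6}eHH^*\min\{\ell,Z^{1/2}\}\ll e\,\ell
HH^*Z^{1/4},
$$
where we used $\min\{\ell,Z^{1/2}\}\le\ell^{5/6}Z^{1/12}$. Under
condition (a) we have $e=1$. Under condition (c) one of the two
moduli is smaller than $T^{1/10}$. Then $(\ell e)^{10}\le2\ell Z$
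and so $e\ll Z^{1/10}$. This proves~\eqref{eq_s3}.

\medskip
The proposition follows on inserting~\eqref{eq_s1}, \eqref{eq_s2}
and~\eqref{eq_s3} into~\eqref{eq_reduce} and using~\eqref{eq_norm}.
\end{proof}

It remains to pass to full measure. In place of a zero-one law we
use the equidistribution given by Lemma~\ref{lem_mean}. A general
principle of this kind is due to Beresnevich, Hauke and
Velani~\cite{BeHaVe}, but the direct argument is short.

\begin{proof}[Proof of Theorem~\ref{th_core}]
Fix a modulus $q^*$. By the monotonicity of $\Psi$, the number
$\rho^*=\Psi(q^*,H^*)/(q^*H^*)$ decreases by a factor of at least
two from each block with this modulus to the next. So the sum of
$\langle\rho/\rho^*\rangle^{-1/8}$ over these blocks is bounded
uniformly in $\rho$. Since $\QQQ$ is thin, we get
\begin{equation}\label{eq_schur}
\sup_{I\in\BBB}\ \sum_{I^*\in\BBB}Z(I,I^*)^{-1/8}<\infty.
\end{equation}

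Suppose that the theorem is false. Then, after removing finitely
many blocks from $\BBB$, we can find a set $U\subset[0,1)$ of
positive measure on which all the functions $f_I$ vanish. Let
$\BBB_J$ be the finite set of remaining blocks with $N\le J$. For
large $J$ put
$$
S_J:=\sum_{I\in\BBB_J}\int_0^1f_I,\qquad
F_J:=S_J^{-1}\sum_{I\in\BBB_J}f_I.
$$
By Lemma~\ref{lem_mean}, $S_J\to\infty$.
Proposition~\ref{prop_overlap} and~\eqref{eq_schur} give
$\int_0^1F_J^2\ll_\QQQ1+S_J^{-1}$, so the functions $F_J$ are
bounded in $L^2[0,1)$. We have $\widehat F_J(0)=1$. For $\xi\ne0$,
Lemma~\ref{lem_mean} gives
$$
|\widehat
F_J(\xi)|\le\frac{8\xi^2}{S_J}\sum_{I\in\BBB_J}\frac1N\int_0^1f_I.
$$
This tends to zero, because only finitely many blocks have $N$ below
a given bound. Hence $F_J\to1$ weakly in $L^2[0,1)$. So $\int_UF_J$
tends to the measure of $U$, although it is zero for every $J$. This
is a contradiction.
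\end{proof}

\section{One pseudo-absolute value. Proof of
Theorem~\ref{th_one}}\label{sec_one}

We begin with a lemma which will also be used for several sequences.
Given $\DDD_1,\ldots,\DDD_s$ and $\kappa\in\hZ$, let $\QQQ$ be the
set of all numbers $\lcm(a_1,\ldots,a_s)$ with $a_i\in\DDD_i$.
Define
$$
w(n):=\prod_{i=1}^s|n-\kappa|_{\DDD_i}^{-1},\qquad
q(n):=\lcm\big(|n-\kappa|_{\DDD_1}^{-1},\ldots,|n-\kappa|_{\DDD_s}^{-1}\big)\in\QQQ.
$$

\begin{lemma}\label{lem_apply}
Assume that $\QQQ$ is thin and that $s=1$ or $\kappa=0$. If the sum
of $\psi(n)w(n)$ over all $n$ with $q(n)\le n$ diverges then
$\WWW(\psi w,\gamma)$ has measure one.
\end{lemma}

\begin{proof}
For $q\in\QQQ$ put $W(q):=\prod_i|q|_{\DDD_i}^{-1}$. If
$n\equiv\kappa\pmod q$ then $w(n)\ge W(q)$. For $q=q(n)$ the
congruence holds and there is equality.

Let $\BBB$ consist of all blocks with moduli in $\QQQ$. Define
$\Psi(q,H):=W(q)\psi(n')$, where $n'$ is the largest element of the
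block $(q,H)$. This function is non-increasing in $H$, and
$\Psi(I)\le\psi(n)w(n)$ for all $n\in I$. The sum of $W(q)\psi(n)$
over $n\in(q,H)$ equals $\Psi(q,1)$ if $H=1$, and it is at most
$H\Psi(q,H/2)$ if $H\ge2$. Every $n$ with $q(n)\le n$ lies in a
block with modulus $q(n)$. Therefore
$$
\sum_{n\;:\;q(n)\le
n}\psi(n)w(n)\le3\sum_{(q,H)\in\BBB}H\Psi(q,H),
$$
and Theorem~\ref{th_core} applies with condition (a) or (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_one}]
Here $\QQQ=\DDD$, which is thin by Lemma~\ref{lem_thin}. Also
$q(n)=w(n)$ and $\Phi=\psi w$. Assume that $\sum\Phi(n)$ diverges.
By Lemma~\ref{lem_apply} we only need to treat the case when it
diverges over the set $E:=\{n:w(n)>n\}$.

Take $n<n'$ in $E$. They are congruent modulo $\min\{w(n),w(n')\}$.
They are not congruent modulo $w(n')$, because $0<n'-n<w(n')$. So
$w(n)$ divides $n'-n$, and $n'\ge n+w(n)>2n$. By
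Lemma~\ref{lem_thin} the set $E$ is thin. Now apply
Theorem~\ref{th_core}(b) with $E$ in place of $\QQQ$ and $0$ in
place of $\kappa$. We take the blocks $(n,1)$ for $n\in E$ and put
$\Psi(n,1)=\Phi(n)$. The block $(n,1)$ consists of the single
integer $n$, so $\WWW(\Phi,\gamma)$ has measure one.
\end{proof}

\begin{proof}[Proof of the Corollary]
Put $M(m)=M_\DDD(m)+1$. The sum of all $d_k$ which divide $m$ lies
between $|m|_\DDD^{-1}$ and $2|m|_\DDD^{-1}$. Hence
$$
\sum_{m\le N}|m|_\DDD^{-1}\asymp\sum_{d_k\le N}d_k\lfloor
N/d_k\rfloor\asymp NM(N).
$$
The sum $\sum_{m\le N}M(m)=\sum_{d_k\le N}(N+1-d_k)$ has the same
order, since it lies between $N\max\{1,M(N)-2\}$ and $NM(N)$. By
partial summation, the series $\sum\psi(m+n_0)|m|_\DDD^{-1}$ and
$\sum\psi(m+n_0)M(m)$, taken over large $m$, converge or diverge
together. Finally $M(m)\asymp M_\DDD(m+n_0)$ for large $m$. So for
$\kappa=n_0$ the series in Theorem~\ref{th_one} diverges exactly
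when~\eqref{eq_div} holds.
\end{proof}

\section{Several pseudo-absolute values. Proof of
Theorems~\ref{th_several} and~\ref{th_shifts}}\label{sec_several}

\begin{proof}[Proof of Theorem~\ref{th_several}]
Let $S$ be the finite set of shared primes. Let $C_i$ be the set of
numbers obtained from the terms of $\DDD_i$ by deleting all their
prime factors which lie in $S$. The sets $C_1,\ldots,C_s$ and the
sets $\{p^k:k\ge0\}$ with $p\in S$ are chains, and elements of
different chains are coprime. Every element of $\QQQ$ is a product
of one element from each of them. So $\QQQ$ is thin by
Lemma~\ref{lem_thin}. For $\kappa=0$ the number $q(n)$ divides $n$,
hence $q(n)\le n$ for every $n$. The theorem now follows from
Lemma~\ref{lem_apply}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_shifts}]
Since there are no shared primes, the Chinese remainder theorem
gives $\kappa\in\hZ$ which for each $i$ is congruent to $\kappa_i$
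modulo every term of $\DDD_i$. The set $\QQQ$ consists of the
products $a_1\cdots a_s$ with $a_i\in\DDD_i$, and it is thin. Let
$\BBB$ consist of the blocks with $q\in\QQQ$ and $H\ge q^{20}$, and
put $\Psi(q,H):=q\psi(2qH)$. For $n\in(q,H)$ we have $w(n)\ge q$, so
$\Psi(q,H)\le\psi(n)w(n)$.

Let $j$ be large. For every $q\in\QQQ$ with $q\le2^{j/21}$ there is
one block $(q,H)$ with $2^j\le qH<2^{j+1}$, and it belongs to
$\BBB$. By repeated use of the condition $M_{\DDD_i}(n^2)\ll
M_{\DDD_i}(n)$, the number of such $q$ is at least
$$
\prod_{i=1}^sM_{\DDD_i}\big(2^{j/(21s)}\big)\gg\prod_{i=1}^sM_{\DDD_i}(2^{j+3}),
$$
where the constant depends on the sequences. Each of these blocks
has $H\Psi(q,H)\ge2^j\psi(2^{j+2})$. So their total contribution to
$\sum H\Psi$ is
$$
\gg\sum_{2^{j+2}\le n<2^{j+3}}\psi(n)\prod_{i=1}^sM_{\DDD_i}(n).
$$
Hence $\sum H\Psi$ diverges, and Theorem~\ref{th_core} applies with
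condition (c).
\end{proof}

\section{Overlapping sequences. Proof of
Theorem~\ref{th_counter}}\label{sec_counter}

If two sequences pass through the same primes $p_1,\ldots,p_m$ in
opposite orders and meet at a term $L$, then $\QQQ$ contains all the
numbers $L/p_j$. Such a set need not be thin. We use this to imitate
the classical example of Duffin and Schaeffer~\cite{DS}. Auxiliary
primes $l_j$ will make the weights $w(L/p_j)$ large enough for
$\psi$ to be chosen monotonic.

We construct $\DDD_1$, $\DDD_2$ and $\psi$ in stages $t=1,2,\ldots$
At the start of stage $t$ both sequences have been defined up to a
common term $L_0$, and $\psi$ has been defined below $L_0$. For
$t=1$ we take $L_0=1$.

Choose primes $p_1<\ldots<p_m$ which do not divide $L_0$ and satisfy
$\sum_j1/p_j\ge2^t$. Let $\Lambda$ be large. Choose distinct primes
$$
l_j\in[\Lambda p_j^{-2},\,2\Lambda p_j^{-2}],\qquad1\le j\le m,
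$$
which do not divide $L_0p_1\cdots p_m$. Put $L:=L_0\prod_jp_jl_j$
and
$$
A_j:=L_0\,l_1\cdots l_j\,p_1\cdots p_{j-1},\qquad
B_j:=L_0\,l_j\cdots l_m\,p_{j+1}\cdots p_m.
$$
Append $A_1,\ldots,A_m,L$ to $\DDD_1$ and append $B_m,\ldots,B_1,L$
to $\DDD_2$. Each sequence now has $K$ terms, where $K$ does not
depend on $\Lambda$. For $L_0\le n<L$ define
$$
\psi(n):=\frac{2^{-t}L}{L_0\Lambda}\cdot\max\{n,L/p_m\}^{-2}.
$$
On this range $\psi$ is non-increasing and
\begin{equation}\label{eq_psimax}
\psi(n)\le\frac{2^{-t}p_m^2}{L_0\Lambda L}.
\end{equation}
We take $\Lambda\ge K^2p_m^2$ so large that the right hand side
of~\eqref{eq_psimax} is below all earlier values of $\psi$. The next
stage starts with $L$ in place of $L_0$.

Let $L_0\le n<L$, and write $a=|n|_{\DDD_1}^{-1}$ and
$b=|n|_{\DDD_2}^{-1}$, so that $\Phi(n)=ab\,\psi(n)$. The case
$(a,b)=(A_i,B_j)$ with $i>j$ is impossible, because then
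$\lcm(a,b)=L$. We call $n$ {\it special} if $(a,b)=(A_j,B_j)$ for
some $j$, and {\it ordinary} otherwise.

For ordinary $n$ we have $\gcd(a,b)\le L_0$. A given pair $(a,b)$
occurs for at most $L/\lcm(a,b)$ values of $n$. So the sum of $ab$
over all ordinary $n$ is at most $K^2L_0L$. By~\eqref{eq_psimax},
\begin{equation}\label{eq_ord}
\sum_{n\ \mathrm{ordinary}}\Phi(n)\le2^{-t}.
\end{equation}

Next, $\lcm(A_j,B_j)=L/p_j$ and $\gcd(A_j,B_j)=L_0l_j$. So a special
$n$ has the form $xL/p_j$ with $x\in\NN$, and
$\Phi(n)=2^{-t}p_jl_j/(\Lambda x^2)$. Therefore
\begin{equation}\label{eq_spec}
\frac{2^{-t}}{p_jx^2}\le\Phi(n)\le\frac{2^{1-t}}{p_jx^2}.
\end{equation}
Each of the numbers $L/p_j$ is special. By the lower bound
in~\eqref{eq_spec}, stage $t$ contributes at least
$2^{-t}\sum_j1/p_j\ge1$ to $\sum\Phi(n)$. So this series diverges.

On the other hand, if $\|n\alpha\|<\Phi(n)$ for a special
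$n=xL/p_j$ then the upper bound in~\eqref{eq_spec} gives
$$
\|xL\alpha\|\le p_j\|n\alpha\|<2^{1-t}x^{-2}.
$$
This condition does not involve $j$. The set of $\alpha\in[0,1)$
which satisfy it for some $x\in\NN$ has measure at most
$2^{2-t}\sum_xx^{-2}<7\cdot2^{-t}$. Together with~\eqref{eq_ord}
this shows that the set of $\alpha\in[0,1)$ for which
$\|n\alpha\|<\Phi(n)$ has a solution with $L_0\le n<L$ has measure
at most $9\cdot2^{-t}$. By the Borel--Cantelli lemma $\WWW(\Phi,0)$
has measure zero.\qed

\end{document}
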